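\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
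\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\Rem}{\mathrm{Rem}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}

\title[Non-Maxwellian nonlinear alignment limit]{Non-Maxwellian hydrodynamic limit for kinetic flocking models with strong nonlinear alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive the isothermal Euler-alignment system from a noisy kinetic flocking model in which nonlinear alignment is itself the relaxation mechanism. No linear Fokker--Planck penalization is added. The local equilibria are then non-Gaussian, they change both the pressure and the macroscopic alignment law, and they admit no kinetic entropy compatible with free transport.

We prove the limit in every dimension for a class of laws containing $\Phi(z)=|z|^{p-2}z$ for all $p\ge2$, provided the coupling exceeds a constant independent of the data and of the Knudsen number $\e$. The initial data are smooth and may be arbitrarily far from local equilibrium. After an initial layer the error is $O(\e)$, on any interval where the Euler solution is smooth. For $p$ close to $2$ we also treat interactions of zero range. The main ingredient is the linear stability of the uniform flock at all wavelengths, which follows from a reflection positivity property of the alignment operator.
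\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

We study the limit $\e\to0$ in the kinetic flocking equation
\begin{equation}\label{e:kin}
 \p_tf_\e+v\cdot\n_xf_\e+\n_v\cdot\bigl(F(f_\e)f_\e\bigr)
 =\frac\kappa\e\,\n_v\cdot\bigl[\sigma\n_vf_\e-F_\e(f_\e)f_\e\bigr],
\end{equation}
where $x\in\Omega=\T^d$, $v\in\R^d$, and $\kappa,\sigma>0$ are fixed. Both forces are built from one nonlinear law $\Phi=\n W$:
\[
 F(f)=\iint\phi(x-x')\Phi(v'-v)f(x',v')\dd x'\dd v',\qquad
 F_\e(f)=\frac{\iint\Phi(v'-v)f(x-\e z,v')\dd v'\,\chi(\mathrm dz)}{\iint f(x-\e z,v')\dd v'\,\chi(\mathrm dz)}.
\]
The first is a long-range force of Cucker--Smale type \cite{CS}. The second has range $\e$ and the normalization of Motsch and Tadmor \cite{MT}. The main example is the $p$-alignment law \cite{HHK,Tad}
\begin{equation}\label{e:plaw}
 \Phi(z)=|z|^{p-2}z,\qquad p\ge2.
\end{equation}
When $\phi=0$, equation \eqref{e:kin} is the hyperbolic rescaling of a single kinetic equation, the formal mean-field limit of
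\[
 \mathrm dx_i=v_i\dd t,\qquad
 \mathrm dv_i=\kappa\,\frac{\sum_j\chi(x_i-x_j)\Phi(v_j-v_i)}{\sum_j\chi(x_i-x_j)}\dd t+\sqrt{2\kappa\sigma}\dd B_i .
\]

In the standard derivations of Euler-alignment systems, the singular term contains the \emph{linear} local force $u_\e-v$ in place of $F_\e$. This force is the zero-range limit of linear Motsch--Tadmor alignment \cite{KMT14}. With noise it leads to the isothermal limit of Karper, Mellet and Trivisa \cite{KMT15}; see also \cite{CCJ,Shv}, and \cite{CK} for barotropic pressures. Without noise it leads to the pressureless limit of Figalli and Kang \cite{FK}. Nonlinear laws were treated by Black and Tan \cite{BT} and, with noise, by Shvydkoy and Tan \cite{ST}. In both papers $\Phi$ enters only the lower-order force $F$, so the local equilibrium is prescribed by the linear penalization. In \cite{ST} it is a Maxwellian, the pressure is $\sigma\rho$, and the macroscopic law is a Gaussian average of $\Phi$. For the closure problem without noise or penalization, see \cite{Tad,CCT}.

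Here we ask which fluid equations the nonlinear interaction produces by itself. The local equilibria of \eqref{e:kin} are $\rho M(v-u)$, where $M$ is the centered probability density solving
\begin{equation}\label{e:M}
 M=Z^{-1}\exp\bigl(-W*M/\sigma\bigr).
\end{equation}
The expected limit is therefore
\begin{equation}\label{e:euler}
\begin{cases}
 \p_t\rho+\n_x\cdot(\rho u)=0,\\
 \p_t(\rho u)+\n_x\cdot(\rho u\otimes u)+\Theta\n_x\rho=\rho A_\Psi,
\end{cases}
\qquad
 A_\Psi(x)=\int_\Omega\phi(x-x')\Psi\bigl(u(x')-u(x)\bigr)\rho(x')\dd x',
\end{equation}
with
\[
 \Theta=\frac1d\int_{\R^d}|w|^2M(w)\dd w,\qquad \Psi=\Phi*M*M.
\]
For \eqref{e:plaw}, scaling gives $\Theta=c_{p,d}\,\sigma^{2/p}$. If $d=\sigma=1$ and $\Phi(z)=z^3$, then $M\propto\exp(-\frac14w^4-\frac32\Theta w^2)$ and $\Psi(z)=z^3+6\Theta z$. The identity $\int w^4M+3\Theta^2=1$ shows that $\Theta<\frac12$, whereas the Maxwellian closure corresponds to $\Theta=1$.

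Equation \eqref{e:M} also describes the steady states of the granular media equation, whose spatially homogeneous theory is well developed \cite{BCCP,CMV,CGM}. A related fluid model was derived formally in \cite{BCGP}. The obstacle to a proof is that the free energy dissipated by nonlinear alignment is not preserved by transport. No entropy of the usual form can replace it (Remark~\ref{r:noH}), so the method of \cite{KMT15,ST} does not apply. The same obstacle appears after linearization: transport and relaxation are symmetrized by different inner products. It is thus not clear that a uniform flock is stable at wavelengths of order $\e$, where an unstable mode would grow like $e^{ct/\e}$. A comparable difficulty for the inelastic Boltzmann equation was overcome in \cite{ALT} in a nearly elastic regime. Our main result needs no closeness to a linear law.

\begin{theorem}[Hydrodynamic limit for strong nonlinear alignment]\label{t:intro}
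Assume \textup{(H1)--(H3)} below, with $\chi$ a density. There is $\kappa_0=\kappa_0(d,\sigma,\Phi,\chi)$ with the following property. If $\kappa\ge\kappa_0$ and $\e$ is small, then \eqref{e:kin} has a unique strong solution on $[0,T]$ with initial datum $f^0$, and
\[
 \iint_{\Omega\times\R^d}f_\e\log\frac{f_\e}{\rho M(v-u)}\dd x\dd v\le C_T\bigl(\e^2+e^{-ct/\e}\bigr),\qquad 0\le t\le T.
\]
\end{theorem}

The hypotheses allow every law \eqref{e:plaw} and every nonnegative $f^0\in C_c^\infty(\Omega\times\R^d)$ with positive density. The condition $\kappa\ge\kappa_0$ says that neighbors align faster than they drift out of each other's range. Such a separation of time scales has been measured in starling flocks \cite{Mora}. For $p$ near $2$ we also obtain the limit for zero-range interactions and any $\kappa>0$. We do not know whether the condition on $\kappa$ can be removed for general $p$. Unlike \cite{ST}, we work with strong kinetic solutions.

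The proof replaces the missing entropy by a quadratic energy that depends on the frequency. Long waves are damped by the viscosity that alignment creates. Short waves are not seen by the averaged force. At wavelengths comparable to the interaction range the density diffuses, and its mobility involves a product of two noncommuting positive operators. Such a product has no sign in general. We show that both operators preserve a cone of odd functions, which makes the mobility positive for every law in our class. The resulting energy controls the difference between $f_\e$ and an approximate solution containing a nonlinear initial layer.

Several tools are borrowed. The cross terms in the energy are compensating functions in the sense of Shizuta and Kawashima \cite{SK}. Comparison with an approximate solution follows Caflisch \cite{Caf} and Yong \cite{Yong}; see \cite{JXZ} for a use of this method in swarming. Our treatment of the homogeneous problem adapts the convexity and coupling arguments of \cite{CMV,CGM}. Positivity on a symmetry sector is familiar from nondegeneracy proofs for ground states, as in \cite{Len}.

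Section~\ref{s:hyp} contains the hypotheses and the precise result. Section~\ref{s:lin} studies the equilibrium and proves the positivity of the mobility. The energy is constructed in Section~\ref{s:energy}, the remainder is estimated in Section~\ref{s:rem}, and the theorem is proved in Section~\ref{s:proof}. Section~\ref{s:exist} constructs local solutions and the initial layer.

\subsection*{Notations}
We write $w$ for the velocity relative to the flow, $\n=\n_w$, and $\varpi=1+|w|$. Set
\[
 \av h=\int_{\R^d}hM\dd w,\qquad (h,h')=\av{h\overline{h'}},\qquad \Pi h=h-\av h,\qquad Ph=\bigl(\av h,\av{wh}\bigr).
\]
Let $\sH^0=L^2(M)$, let $\sH^1$ be the space with norm $|h|_1^2=|h|_0^2+|\n h|_0^2$, and let $\sH^{-1}$ be its dual. We fix
\[
 s=\lfloor d/2\rfloor+1
\]
and denote by $\|\cdot\|_j$ the norm of $H^s(\Omega;\sH^j)$. Since $s>d/2$, the usual product estimates hold in these spaces. Constants never depend on $\e$.

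\section{Hypotheses and statements of results}\label{s:hyp}

\subsection{Local equilibria}

\begin{lemma}\label{l:M}
Under \textup{(H1)} below, \eqref{e:M} has exactly one solution among probability densities with zero mean and finite $p$-th moment. It is a radial Schwartz function.
\end{lemma}

\begin{remark}\label{r:noH}
The relative entropy method uses a functional $\int H(f,v)\dd v$ with $H_{ff}>0$ that is minimized by local equilibria at fixed mass and momentum; compare \cite{Bou}. For smooth $H$ this forces $H_f(\rho M(v-u),v)$ to be affine in $v$. Differentiating in $\rho$ and $u$ shows that $H_{ff}M$ and $H_{ff}\n M$ are affine. The first is positive, hence constant. So $M$ is Gaussian and $\Phi*M$ is affine, which happens only if $\Phi$ is linear.
\end{remark}

\subsection{Hypotheses}

\subsubsection*{\textnormal{\textbf{(H1)}} Velocity law and communication kernels}
We assume $\Phi=\n W$, where $W\in C^2(\R^d)$ is radial, $W(0)=0$, and for some $p\ge2$,
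\begin{equation}\label{e:H1}
 c|z|^{p-2}\le\n^2W(z)\le C(1+|z|)^{p-2},\qquad \|\Phi\|_{H^s(B_1(z))}\le C(1+|z|)^{p-1}.
\end{equation}
The law \eqref{e:plaw} qualifies, since $|z|^{p-1-s}$ is locally square integrable when $p>2$. The lower bound in \eqref{e:H1} implies
\begin{equation}\label{e:mono}
 W(z)\ge c|z|^p,\qquad (\Phi(z)-\Phi(z'))\cdot(z-z')\ge c|z-z'|^p.
\end{equation}
The long-range kernel is any $\phi\in L^1(\Omega)$. The short-range kernel $\chi$ is either the Dirac mass $\delta_0$, or an even probability density with finite second moment and
\[
 \theta(\xi):=\int_{\R^d}e^{-i\xi\cdot z}\chi(\mathrm dz)\ge0.
\]
Examples are Gaussians and kernels $\psi*\psi$ with $\psi$ an even compactly supported probability density.

\subsubsection*{\textnormal{\textbf{(H2)}} Limiting solution}
The pair $(\rho,u)\in C^\infty([0,T]\times\Omega)$ solves \eqref{e:euler}, and $\rho>0$. We represent kinetic densities in the frame of this solution:
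\begin{equation}\label{e:frame}
 f(t,x,u(t,x)+w)=\rho(t,x)M(w)\bigl(1+h(t,x,w)\bigr).
\end{equation}

\subsubsection*{\textnormal{\textbf{(H3)}} Initial data}
The function $f^0\ge0$ has density $\rho(0)$ and momentum $\rho(0)u(0)$, and the corresponding $h^0$ in \eqref{e:frame} belongs to $C^{s+1}(\Omega;\sH^0)$. Thus $Ph^0=0$. The size of $h^0$ is not restricted.

\subsection{Statement of the main results}

\begin{definition}
A \emph{strong solution} of \eqref{e:kin} on $[0,T]$ is a distributional solution with positive density for which the function $h$ in \eqref{e:frame} lies in $C([0,T];H^s(\Omega;\sH^0))\cap L^2(0,T;H^s(\Omega;\sH^1))$.
\end{definition}

The initial layer solves the homogeneous equation, with $x$ as a parameter.

\begin{proposition}\label{p:layer}
Under \textup{(H1)--(H3)}, the equation $\p_\tau G=\kappa\n\cdot(\sigma\n G+G\,\Phi*G)$ has a global solution $G=M(1+\ell)$ with $\ell(0)=h^0$. It satisfies $P\ell=0$ and, for some $\lambda>0$,
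\[
 \sup_{\tau\ge0}e^{\lambda\tau}\|\ell\|_{H^{s+1}(\Omega;\sH^0)}+\int_0^\infty e^{2\lambda\tau}\|\ell\|^2_{H^{s+1}(\Omega;\sH^1)}\dd\tau<\infty.
\]
\end{proposition}

\begin{theorem}\label{t:main}
There are $\kappa_0=\kappa_0(d,\sigma,\Phi,\chi)$ and $p_0=p_0(d,\sigma)>2$ for which the following holds. Assume \textup{(H1)--(H3)} and one of the conditions
\begin{itemize}
\item[(a)] $\chi$ is a density and $\kappa\ge\kappa_0$;
\item[(b)] $\chi=\delta_0$, $\kappa>0$, and $\Phi$ is the law \eqref{e:plaw} with $2\le p<p_0$.
\end{itemize}
Then there exist $\e_0,c_0,C_T>0$ such that, for $\e\le\e_0$ and any $f_\e^0\ge0$ with $\|h_\e^0-h^0\|_0\le c_0\sqrt\e$, equation \eqref{e:kin} has a unique strong solution on $[0,T]$. It is nonnegative, and
\begin{equation}\label{e:main}
 \sup_{0\le t\le T}\|h_\e(t)-\ell(t/\e)\|_0\le C_T\bigl(\e+\|h_\e^0-h^0\|_0\bigr).
\end{equation}
In particular, if $f_\e^0=f^0$, the density and momentum of $f_\e$ satisfy
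\[
 \sup_{0\le t\le T}\bigl(\|\rho_\e-\rho\|_{H^s}+\|\rho_\e u_\e-\rho u\|_{H^s}\bigr)\le C_T\,\e.
\]
\end{theorem}

Replacing $(\Phi,\kappa,\phi)$ by $(\Phi/\sigma,\kappa\sigma,\sigma\phi)$, we assume from now on that $\sigma=1$.

\section{The equilibrium and the linearized alignment operator}\label{s:lin}

\subsection{Proof of Lemma~\ref{l:M}}
Consider the translation-invariant free energy
\[
 \cF(G)=\int G\log G\dd w+\frac12\iint W(w-w')G(w)G(w')\dd w\dd w'.
\]
For centered $G$, Jensen's inequality and \eqref{e:mono} bound the double integral below by $c\int|w|^pG$. Also $\int G\log G\ge-\eta\int|w|^2G-C_\eta$ for any $\eta>0$. Hence a bound on $\cF(G)$ controls the entropy and the $p$-th moment. By weak compactness in $L^1$ and lower semicontinuity, there is a centered minimizer $M$.

Let $V=W*M+\log Z$, with $Z$ chosen so that $\int e^{-V}=1$. By convexity of the entropy,
\[
 0\le\cF\bigl(M+t(e^{-V}-M)\bigr)-\cF(M)\le-t\int M\log(Me^V)\dd w+O(t^2),\qquad t\downarrow0.
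\]
Therefore $M=e^{-V}$. From \eqref{e:H1} and induction on the identity $\n^{j+1}V=\Phi*\n^jM$ we get
\begin{equation}\label{e:V}
 c\varpi^{p-2}\le\n^2V\le C\varpi^{p-2},\qquad |\n^jV|\le C_j\varpi^{p-1}\quad(j\ge1).
\end{equation}
So $M$ is a Schwartz function. The same applies to any solution of \eqref{e:M} with finite $p$-th moment.

Let $M_1,M_2$ be two centered solutions. Take stationary diffusions $\mathrm dX_j=-\Phi*M_j(X_j)\dd t+\sqrt2\dd B$, with laws $M_j$, driven by the same Brownian motion. Put $Y=X_1-X_2$ and let primes denote an independent copy. Oddness of $\Phi$, \eqref{e:mono} and $\E Y=0$ give
\[
 \frac{\mathrm d}{\mathrm dt}\E|Y|^2=-\E\bigl[(Y-Y')\cdot(\Phi(X_1-X_1')-\Phi(X_2-X_2'))\bigr]\le-c\,(\E|Y|^2)^{p/2}.
\]
Thus $\E|Y|^2\to0$ and $M_1=M_2$. By uniqueness, $M$ is radial. \qed

\subsection{Weighted inequalities and spectral gap}
For every $\eta>0$,
\begin{equation}\label{e:weights}
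 |\Pi h|_0\le C|\n h|_0,\qquad |\varpi^{p-1}h|_0\le C|h|_1,\qquad |\varpi^{p-2}h|_0\le\eta|h|_1+C_\eta|h|_0.
\end{equation}
The first is the Poincar\'e inequality for a uniformly convex potential. The second follows from $|\n V|\ge c|w|^{p-1}$, \eqref{e:V}, and the identity $\av{|\n V|^2h^2}=\av{h^2\Delta V}+2\av{h\n V\cdot\n h}$. It implies the third. It also implies that $\sH^1$ embeds compactly in $L^2(\varpi^{2p-4}M)$.

Define
\[
 \n^*X=\n V\cdot X-\n\cdot X,\qquad \cN=\n^*\n,\qquad Bh=-\Pi\bigl[W*(M\Pi h)\bigr],\qquad \cA_\theta=I-\theta B,\qquad \cA=\cA_1.
\]
On functions of zero mean, $\cN$ is an isomorphism from $\sH^1$ to $\sH^{-1}$. The operator $B$ is symmetric and Hilbert--Schmidt on $\sH^0$. Integration by parts gives
\begin{equation}\label{e:ident}
 \cN w_j=\p_jV,\qquad \av{w_j\p_kV}=\delta_{jk},\qquad B\p_jV=\p_jV.
\end{equation}
Since $\n Bh(w)=-\int(\Phi(w-w')-\Phi(w))(M\Pi h)(w')\dd w'$ and $\Phi$ is odd,
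\begin{equation}\label{e:B}
 |\n Bh|\le C\varpi^{p-2}\av{\varpi^{p-1}|\Pi h|}\le C\varpi^{p-2}|\Pi h|_0,\qquad \av{\Pi h\,\n Bh}=0.
\end{equation}
In particular, $B$ maps $\sH^0$ into $\sH^1$.

\begin{lemma}\label{l:gap}
The operator $\cA$ is nonnegative. If $Ph=0$, then
\[
 (\cA h,h)\ge c|h|_0^2,\qquad |\n\cA h|_0\ge c|h|_1.
\]
Moreover, $\cN\cA$ is an isomorphism from $\sH^1\cap\ker P$ onto $\sH^{-1}\cap\ker P$.
\end{lemma}

\begin{proof}
Since $\cA1=1$, it suffices to consider real $h$ of zero mean. Write $h=\cN\varphi$ and suppose first that $\varphi\in C_c^\infty$. Bochner's identity reads $|h|_0^2=|\n^2\varphi|_0^2+\av{\n^2V\n\varphi\cdot\n\varphi}$. Integrating by parts in $(Bh,h)$ and using $\n^2V=\n^2W*M$, we obtain
\[
 (\cA h,h)=|\n^2\varphi|_0^2+\frac12\iint\n^2W(w-w'):\bigl(\n\varphi(w)-\n\varphi(w')\bigr)^{\otimes2}M(w)M(w')\dd w\dd w'\ge c|\Pi\n\varphi|_0^2.
\]
The space $C_c^\infty$ is a core for $\cN$ \cite[Section 3.2]{BGL}, so $(\cA h,h)\ge c|\Pi\n\varphi|_0^2$ for all $h$ of zero mean. Thus $\cA\ge0$. If $\cA h=0$, then $\varphi$ is affine, so $\ker\cA=\operatorname{span}\{\p_jV\}$.

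By \eqref{e:ident}, this kernel is a complement of $\ker P$ in the functions of zero mean. Compactness of $B$ now gives the first inequality. It also shows that $\cA$ maps $\ker P$ bijectively onto $\{1,\p_1V,\dots,\p_dV\}^\perp$. The second inequality follows from $|h|_0\le C|\cA h|_0\le C|\n\cA h|_0$ and $h=\cA h+Bh$. Finally, if $P\cG=0$, then $(\cN^{-1}\cG,\p_jV)=(\cG,w_j)=0$, which gives the last assertion.
\end{proof}

For $0\le\theta<1$ we have $\cA_\theta=(1-\theta)I+\theta\cA\ge1-\theta$. Hence $\cA_\theta$ is invertible on $\sH^0$ and, by \eqref{e:B}, on $\sH^1$.

\subsection{Positivity of the mobility}

\begin{lemma}\label{l:mob}
Let $m(\theta)=(\cN^{-1}\cA_\theta^{-1}w_1,w_1)$. Then $m(\theta)\ge m(0)>0$ for $0\le\theta<1$.
\end{lemma}

\begin{proof}
Let $\mathsf K$ be the cone of functions in $\sH^0$ that are odd in $w_1$ and nonnegative for $w_1>0$.

If $\cN\varphi=h\in\mathsf K$ and $\av\varphi=0$, then $\varphi$ is odd in $w_1$. Testing with $\psi=\min(\varphi,0)\mathbf 1_{w_1>0}$ gives $|\n\psi|_0^2=(h,\psi)\le0$. So $\cN^{-1}$ preserves $\mathsf K$.

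Let $\mathrm r$ be the reflection in $\{w_1=0\}$. For $h$ odd in $w_1$,
\[
 Bh(w)=\int_{w_1'>0}\bigl[W(w-\mathrm rw')-W(w-w')\bigr]h(w')M(w')\dd w'.
\]
If $w_1,w_1'>0$, then $|w-\mathrm rw'|\ge|w-w'|$. Since $W$ is radially increasing, the bracket is nonnegative. So $B$ preserves $\mathsf K$. With $h^\sharp=\operatorname{sign}(w_1)|h|$ we also get $|(Bh,h)|\le(Bh^\sharp,h^\sharp)\le|h|_0^2$, by Lemma~\ref{l:gap}. Thus $B$ has norm at most one on these odd functions, and
\[
 m(\theta)=\sum_{n\ge0}\theta^n(\cN^{-1}B^nw_1,w_1).
\]
Every term pairs two elements of $\mathsf K$ and is nonnegative. The first is $|\n\cN^{-1}w_1|_0^2>0$.
\end{proof}

\section{Construction of the energy}\label{s:energy}

We shall see that, up to convection by $u$, the linear part of \eqref{e:kin} at the frequency $k=\xi/\e$ is $\e^{-1}\cL(\xi)$, where
\[
 \cL(\xi)=i\xi\cdot w+\kappa\cN\cA_{\theta(\xi)}.
\]
Decompose
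\[
 h=\varrho+U\cdot\n V+h^\perp,\qquad (\varrho,U)=Ph,\qquad Ph^\perp=0,
\]
and set
\[
 \omega=\min(|\xi|,1),\qquad \cD_\xi(h)=|h^\perp|_1^2+\omega^2\bigl(|\varrho|^2+|U|^2\bigr).
\]

\subsection{Stability at all wavelengths}

\begin{proposition}\label{p:sym}
There are $\kappa_0$ and $p_0>2$ such that, in cases \textup{(a)} and \textup{(b)} of Theorem~\ref{t:main}, there is a $C^1$ family of Hermitian operators $S(\xi)$ on $\sH^0$ satisfying, for all $\xi\in\R^d$ and $h\in\sH^1$,
\begin{gather}
 c\le S(\xi)\le C,\qquad |\xi|\,\|\n_\xi S(\xi)\|\le C,\label{e:S1}\\
 \bigl|S(\xi)h-\varrho-\Theta^{-1}U\cdot w\bigr|_1^2\le C\cD_\xi(h),\label{e:S2}\\
 \re(\cL(\xi)h,S(\xi)h)\ge c\,\cD_\xi(h).\label{e:S3}
\end{gather}
\end{proposition}

\begin{proof}
We construct the forms $q(h)=(Sh,h)$. A dot denotes the formal derivative along $\dot h=-\cL h$, so \eqref{e:S3} reads $\dot q\le-c\cD_\xi$. Put $\delta=1-\theta(\xi)$ and $y=|h^\perp|_1$. By \eqref{e:ident} and the evenness of $M$,
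\begin{equation}\label{e:macro}
 \dot\varrho=-i\xi\cdot U,\qquad \dot U=-i\Theta\xi\varrho-\kappa\delta\nu U+O\bigl((|\xi|+\kappa\delta)y\bigr),\qquad \nu=\av{(\p_1V)^2}>0.
\end{equation}
Hence the cross term $\cC=\re(i\varrho\,\xi\cdot\overline U)$ satisfies
\begin{equation}\label{e:cross}
 \dot\cC\le-\Theta|\xi|^2|\varrho|^2+|\xi|^2|U|^2+C|\xi||\varrho|\bigl(|\xi|y+\kappa\delta(|U|+y)\bigr).
\end{equation}
We also use
\[
 q_0=|\varrho|^2+\Theta^{-1}|U|^2+(\cA h^\perp,h^\perp),\qquad S_0h=\varrho+\Theta^{-1}U\cdot w+\cA h^\perp.
\]
Then $q_0=(S_0h,h)$, and $q_0$ is equivalent to $|h|_0^2$ by Lemma~\ref{l:gap}.

Steps 1--3 treat case (a). In them $\kappa\ge1$, and the constants $c,C$ do not depend on $\kappa$.

\smallskip
\emph{Step 1: long waves.} For $|\xi|\le1$ we have $\delta\simeq|\xi|^2$. By \eqref{e:macro},
\[
 \bigl(|\varrho|^2+\Theta^{-1}|U|^2\bigr)^{\displaystyle\cdot}\le-c\kappa\delta|U|^2+C(|\xi|+\kappa\delta)|U|y.
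\]
Since $\cA_\theta h=\varrho+\cA h^\perp+\delta Bh$ and $(\cA h^\perp,h^\perp)=(\cA\Pi h,\Pi h)$, Lemma~\ref{l:gap} gives
\[
 (\cA h^\perp,h^\perp)^{\displaystyle\cdot}\le-c\kappa y^2+C\kappa\delta(|U|+y)y+C|\xi|(|\varrho|+|U|+y)y.
\]
Let $q_1=q_0+K\kappa^{-1}\cC$, and introduce
\[
 a_1=\kappa^{-1/2}|\xi||\varrho|,\qquad a_2=\kappa^{1/2}|\xi||U|,\qquad a_3=\kappa^{1/2}y.
\]
The last two inequalities and \eqref{e:cross} yield
\[
 \dot q_1\le-K\Theta a_1^2-ca_2^2-ca_3^2+Ca_1a_3+C(1+K)(|\xi|+\kappa^{-1})(a_1^2+a_2^2+a_3^2).
\]
Fix $K$ large enough to absorb $Ca_1a_3$. There is then $\xi_0\in(0,1)$, independent of $\kappa$, such that for $|\xi|\le\xi_0$ and $\kappa\ge1/\xi_0$ we have $q_1\simeq|h|_0^2$ and $\dot q_1\le-c(a_1^2+a_2^2+a_3^2)$.

\smallskip
\emph{Step 2: short waves.} Since $\theta\to0$ at infinity, there is $\xi_1\ge1$, independent of $\kappa$, such that $\theta|\n Bh|_0\le\frac12|\n h|_0$ for $|\xi|\ge\xi_1$. For these $\xi$,
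\[
 (|h|_0^2)^{\displaystyle\cdot}\le-\kappa|\n h|_0^2,\qquad |\xi|^{-2}\dot\cC\le-\tfrac12\Theta|\varrho|^2+C\kappa^2|\n h|_0^2.
\]
We take $q_2=|h|_0^2+\gamma\kappa^{-1}|\xi|^{-2}\cC$, with $\gamma>0$ small. Then $\dot q_2\le-c\kappa^{-1}|h|_1^2$.

\smallskip
\emph{Step 3: intermediate waves.} Let $\xi_0/2\le|\xi|\le2\xi_1$. On this set $\theta$ is nonnegative and bounded away from $1$. Define the real function $\varphi=\cN^{-1}\cA_\theta^{-1}(\xi\cdot w)\in\sH^1$, and the corrected density
\[
 \varrho_*=\varrho-i\kappa^{-1}\av{h\varphi}.
\]
Since $(\cN\cA_\theta h,\varphi)=\xi\cdot U$, the flux in \eqref{e:macro} cancels. By rotation invariance,
\[
 \dot\varrho_*=-\kappa^{-1}\av{(\xi\cdot w)\varphi h}=-\kappa^{-1}\bigl(m(\theta)|\xi|^2\varrho+O(|\Pi h|_0)\bigr).
\]
Moreover $|\varrho_*-\varrho|\le C\kappa^{-1}|\Pi h|_0$. Lemma~\ref{l:mob} therefore gives
\[
 (|\varrho_*|^2)^{\displaystyle\cdot}\le-c\kappa^{-1}|\varrho|^2+C\kappa^{-1}|\Pi h|_0^2.
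\]
For $\kappa$ large we also have
\[
 (\cA_\theta\Pi h,\Pi h)^{\displaystyle\cdot}\le-2\kappa|\n\cA_\theta\Pi h|_0^2+C(|\varrho|+|\Pi h|_1)|\Pi h|_1\le-c\kappa|\Pi h|_1^2+C\kappa^{-1}|\varrho|^2.
\]
Let $q_3=|\varrho_*|^2+\gamma(\cA_\theta\Pi h,\Pi h)$. Choosing first $\gamma$ small and then $\kappa_0$ large, we get $q_3\simeq|h|_0^2$ and $\dot q_3\le-c\kappa^{-1}|h|_1^2$ for all $\kappa\ge\kappa_0$.

Now fix $\kappa\ge\kappa_0$ and combine $q_1,q_2,q_3$ by a smooth partition of unity in $|\xi|$. Convex combinations preserve positivity and \eqref{e:S3}. The resulting $S$ is $C^1$ and equals $I$ plus a homogeneous symbol of degree $-1$ for large $|\xi|$. This gives \eqref{e:S1}. The explicit formulas show that $\|S(\xi)-S_0\|_{\sH^1\to\sH^1}\le C\omega$, which gives \eqref{e:S2}.

\smallskip
\emph{Step 4: case \textup{(b)}.} Here $\theta\equiv1$ and $\delta=0$. Rescaling $\xi$, we may take $\kappa=1$. Put $R=S_0-I$, so that
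\[
 Rh=\Theta^{-1}w\cdot\av{wh}-Bh,\qquad \eta:=\|R\|_{\sH^0\to\sH^1}.
\]
For $p\in[2,3]$ the minimizers $M$ have uniformly bounded entropy and second moment, and so are uniformly integrable. Consequently $c\le\n^2V\le C\varpi$ uniformly in $p$. This gives uniform Gaussian tails, a uniform Poincar\'e constant, and a uniform bound $|\varpi h|_0\le C|h|_1$. By compactness and Lemma~\ref{l:M}, $M$ tends to the Gaussian equilibrium as $p\to2$. The kernel of $\n R$ with respect to $M(w')\dd w'$ is
\[
 \Theta^{-1}w'+\Phi(w-w')-\n V(w),
\]
and it vanishes when $p=2$. Dominated convergence gives $\eta\to0$ as $p\to2$. Since $\cA h^\perp=h^\perp+Rh^\perp$, we have $|\n\cA h^\perp|_0\ge cy$ for $p$ near $2$. All constants below are uniform for such $p$.

From $\n S_0h=\Theta^{-1}U+\n\cA h^\perp$ and $(\cN\cA h,w)=0$ we obtain
\begin{align*}
 \re(\cL h,S_0h)&=|\n\cA h^\perp|_0^2+\re(i\xi\cdot wh,Rh),\\
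 \re(\cL h,h)&=|\n\cA h^\perp|_0^2-\re(\n\cA h^\perp,\n Rh).
\end{align*}
The form $\re(i\xi\cdot wh,Rh)=\re(i\xi\cdot wh,S_0h)$ has norm at most $C\eta|\xi|$ on $\sH^0$, and it vanishes when $h^\perp=0$. It is therefore bounded by $C\eta|\xi|y|h|_0$. Let $0\le\zeta(\xi)\le1$ be smooth, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Then
\[
 \re\bigl(\cL h,(I+\zeta R)h\bigr)\ge cy^2-C\eta\,\omega y|h|_0.
\]
The stress $\Sigma=\av{(w\otimes w-\Theta I)h}$ satisfies $|\Sigma|\le Cy$ and
\[
 \dot\Sigma=-i\Theta(U\otimes\xi+\xi\otimes U)+O\bigl((1+|\xi|)y\bigr).
\]
Together with \eqref{e:macro} and \eqref{e:cross}, this shows that
\[
 \cC'=\frac{\cC+2\Theta^{-1}\re\bigl(i(U\otimes\xi):\overline\Sigma\bigr)}{1+|\xi|^2}\qquad\text{satisfies}\qquad\dot\cC'\le-c\omega^2(|\varrho|^2+|U|^2)+Cy^2.
\]
Take $q=((I+\zeta R)h,h)+\gamma\cC'$, with $\gamma$ small, and then take $p_0$ so close to $2$ that $\eta$ is small compared with $\sqrt\gamma$. This proves \eqref{e:S3}. Properties \eqref{e:S1} and \eqref{e:S2} follow as before.
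\end{proof}

\subsection{The energy inequality}
For a function $e(x,w)$ with Fourier coefficients $\hat e(k)$, $k\in2\pi\Z^d$, define
\[
 \cE(e)=\sum_k(1+|k|^2)^s\bigl(S(\e k)\hat e(k),\hat e(k)\bigr),\qquad
 \cD(e)=\sum_k(1+|k|^2)^s\,\cD_{\e k}(\hat e(k)).
\]
Write $\widetilde e(x)=\int e(x-\e z)\chi(\mathrm dz)$ and $\|e\|_*=\|\varpi^{p-2}e\|_0$. By \eqref{e:S1}, \eqref{e:weights} and $1-\theta\le C\omega$,
\begin{equation}\label{e:ED}
 \cE\simeq\|e\|_0^2,\qquad \|e\|_1^2\le C(\cD+\cE),\qquad \|e\|_*^2\le\eta\cD+C_\eta\cE,\qquad \|e-\widetilde e\|_0^2\le C\cD.
\end{equation}

\begin{lemma}\label{l:energy}
Let $\cG\in L^2_tH^s(\Omega;\sH^{-1})$, and let $e\in C_tH^s(\Omega;\sH^0)\cap L^2_tH^s(\Omega;\sH^1)$ solve
\begin{equation}\label{e:linear}
 \p_te+(u+w)\cdot\n_xe+\frac\kappa\e\cN(e-B\widetilde e)=\cG.
\end{equation}
Then, in integrated form,
\begin{equation}\label{e:energy}
 \frac{\mathrm d}{\mathrm dt}\cE+\frac c\e\cD\le C\cE+C\e\|\cG\|_{-1}^2+C\|P\cG\|_{H^s}\sqrt\cE.
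\end{equation}
\end{lemma}

\begin{proof}
We test with $Qe$, where $Q$ is the Fourier multiplier $Q(k)=(1+|k|^2)^sS(\e k)$. The terms $w\cdot\n_xe+\frac\kappa\e\cN(e-B\widetilde e)$ have symbol $\e^{-1}\cL(\e k)$, so \eqref{e:S3} produces $\frac c\e\cD$. By \eqref{e:S2}, the contribution of $\cG$ is at most
\[
 C\|P\cG\|_{H^s}\sqrt\cE+C\|\cG\|_{-1}\sqrt\cD,
\]
and we apply Young's inequality to the second term. For the convection,
\[
 2\re\int_\Omega(u\cdot\n_xe,Qe)\dd x=\re\int_\Omega\bigl([Q,u\cdot\n_x]e,e\bigr)\dd x-\re\int_\Omega(\n_x\cdot u)(Qe,e)\dd x.
\]
We have
\[
 |k|\,\|Q(k+l)-Q(k)\|\le C(1+|l|)^{2s+1}(1+|k|)^s(1+|k+l|)^s.
\]
Indeed, for $|k|\ge2|l|$ this follows from \eqref{e:S1} and the mean value theorem, and otherwise from the boundedness of $S$. Since $u$ is smooth, both integrals are bounded by $C\|e\|_0^2$. To justify the computation, multiply $Q$ by a smooth cutoff to $|k|\le n$, which preserves these bounds, and let $n\to\infty$.
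\end{proof}

\section{Remainder term control}\label{s:rem}

\subsection{The equation in the moving frame}
Let $g=1+h$ and $\mathbb D=\p_t+(u+w)\cdot\n_x$. By \eqref{e:euler},
\[
 \mathbb D\log\rho=-\n_x\cdot u+w\cdot\n_x\log\rho,\qquad \mathbb Du=A_\Psi-\Theta\n_x\log\rho+w\cdot\n_xu.
\]
Substituting \eqref{e:frame} into \eqref{e:kin} and dividing by $\rho M$ gives
\begin{equation}\label{e:g}
 \mathbb Dg+\frac\kappa\e\n^*\bigl(\n g+(E[g]-\n V)g\bigr)=\n^*(F[g]g)-\cT g,\qquad
 \cT g=(\mathbb D\log\rho)g-\mathbb Du\cdot(\n g-g\n V).
\end{equation}
Here, with $\cK_ag(w)=\int\Phi(w+a-w')g(w')M(w')\dd w'$,
\[
 F[g]=-\int_\Omega\phi(x')\rho(x-x')\cK_{u(x)-u(x-x')}g(x-x')\dd x',\qquad
 E[g]=\frac{\int\alpha\,\cK_ag(x-\e z)\,\chi(\mathrm dz)}{\int\alpha\,\av{g(x-\e z)}\,\chi(\mathrm dz)},
\]
and in the last formula
\[
 \alpha=\rho(x-\e z)/\rho(x),\qquad a=u(x)-u(x-\e z).
\]
Setting $\alpha=1$ and $a=0$ gives $E_0[g]=\cK_0\widetilde g/\av{\widetilde g}$. We define $E_1$ by $E=E_0+\e E_1$. Since $E_0[g]-\n V=-\n B\widetilde h/(1+\av{\widetilde h})$, equation \eqref{e:g} becomes
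\begin{equation}\label{e:h}
 \p_th+(u+w)\cdot\n_xh+\frac\kappa\e\cN(h-B\widetilde h)=\frac\kappa\e\n^*\Gamma(h)+\cR_\e(h),
\end{equation}
where
\[
 \Gamma(h)=\frac{h-\av{\widetilde h}}{1+\av{\widetilde h}}\,\n B\widetilde h,\qquad
 \cR_\e(h)=\n^*\bigl((F[g]-\kappa E_1[g])g\bigr)-\cT g.
\]
We also set $\cR_0=\n^*F[1]-\cT1$.

\begin{lemma}\label{l:lip}
Suppose that $\|h\|_0,\|h'\|_0\le L$ and $\av h,\av{h'}\ge-\frac12$. Then
\begin{align}
 \|\cR_\e(h)-\cR_\e(h')\|_{-1}&\le C_L\bigl(\|h-h'\|_1+\|h'\|_1\|h-h'\|_0\bigr),\qquad \|\cR_\e(0)-\cR_0\|_{-1}\le C\e,\label{e:Rlip}\\
 \|\Gamma(h)-\Gamma(h')\|_0&\le C_L\bigl(\|h-h'\|_*+\|h'\|_*\|h-h'\|_0\bigr),\label{e:Glip}\\
 \|\av{\Gamma(h)}\|_{H^s}&\le C_L\|h\|_0\|h-\widetilde h\|_0.\label{e:Gmom}
\end{align}
\end{lemma}

\begin{proof}
Let $\sY$ be the space of vector fields with norm $\sup_w\varpi^{1-p}|Y(w)|$. By \eqref{e:H1} and the Cauchy--Schwarz inequality, for $a$ in a bounded set,
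\[
 |\n_a^j\cK_ag(w)|\le\Bigl(\int|\n^j\Phi(w+a-w')|^2M(w')\dd w'\Bigr)^{1/2}|g|_0\le C\varpi^{p-1}|g|_0,\qquad j\le s.
\]
Hence $F$ is a bounded linear map from $H^s(\Omega;\sH^0)$ to $H^s(\Omega;\sY)$. The functions $\alpha-1$ and $a$, together with their $x$-derivatives, are $O(\min(1,\e|z|))$. So the numerators of $E$ and $E_0$ differ by a linear map of norm $O(\e)$ between the same spaces, and likewise for the denominators. The denominators are bounded below. Therefore $E_1$ is bounded and Lipschitz on the given set, with values in $H^s(\Omega;\sY)$, uniformly in $\e$.

By \eqref{e:weights}, multiplication by an element of $\sY$ maps $\sH^1$ to $\sH^0$. The coefficients $\mathbb D\log\rho$ and $\mathbb Du$ are affine in $w$, so $\cT$ maps $\sH^1$ to $\sH^{-1}$. This proves the first bound in \eqref{e:Rlip}. For the second, \eqref{e:V} gives
\[
 \alpha\bigl(\n V(w+a)-\n V(w)\bigr)=\e\,\n^2V(w)(z\cdot\n_xu)+O(\e^2|z|^2)\qquad\text{in }C^s(\Omega;\sY).
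\]
The linear term has zero $\chi$-average. Thus $E[1]-\n V=O(\e^2)$ and $E_1[1]=O(\e)$.

Estimate \eqref{e:Glip} follows from the first part of \eqref{e:B}. The second part gives
\[
 (1+\av{\widetilde h})\av{\Gamma(h)}=\av{(h-\widetilde h)\n B\widetilde h},
\]
which proves \eqref{e:Gmom}.
\end{proof}

\subsection{The approximate solution}
By \eqref{e:ident} and the definitions of $\Theta$ and $\Psi$,
\[
 \av{\cT1}=0,\qquad \av{w\,\cT1}=A_\Psi=\av{F[1]}.
\]
Hence $P\cR_0=0$; this is where the Euler system is used. The function $\cR_0$ is smooth in $(t,x)$ with values in $\sH^{-1}$. By Lemma~\ref{l:gap} there is $h_1\in C^\infty([0,T]\times\Omega;\sH^1)$ with
\[
 \kappa\cN\cA h_1=\cR_0,\qquad Ph_1=0.
\]
The initial layer satisfies
\begin{equation}\label{e:layer}
 \p_\tau\ell+\kappa\cN\cA\ell=\kappa\n^*(\ell\,\n B\ell).
\end{equation}
In this section and the next, $\ell$ is evaluated at $\tau=t/\e$. Put
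\[
 b_0(t)=\|\ell\|_{H^{s+1}(\Omega;\sH^0)},\qquad b(t)=\|\ell\|_{H^{s+1}(\Omega;\sH^1)},\qquad \beta=b+b^2.
\]
Proposition~\ref{p:layer} gives
\begin{equation}\label{e:b}
 b_0\le\min(C,b),\qquad \int_0^T\beta\dd t\le C\e.
\end{equation}

Let $h^a=\ell+\e h_1$ and $e=h-h^a$. Then $Pe=Ph$, and $e$ solves \eqref{e:linear} with $\cG=\Rem_1+\Rem_2$, where
\begin{align*}
 \Rem_1&=\frac\kappa\e\n^*\bigl(\Gamma(h)-\ell\,\n B\ell\bigr),\\
 \Rem_2&=\cR_\e(h)-\cR_0-\e\p_th_1-(u+w)\cdot\n_xh^a-\frac\kappa\e\cN B\bigl(h^a-\widetilde{h^a}\bigr).
\end{align*}

\begin{lemma}\label{l:rem}
Let $\e$ be small and suppose that $\cE=\cE(e)\le\e$. Then, for every $\eta>0$,
\[
 \e\|\cG\|_{-1}^2+\|P\cG\|_{H^s}\sqrt\cE\le\Bigl(\frac\eta\e+C\Bigr)\cD+C_\eta\Bigl(1+\frac\beta\e\Bigr)\cE+C\e\beta+C\e^2.
\]
\end{lemma}

\begin{proof}
The assumption gives $\|h\|_0\le b_0+C\sqrt\e\le C$ and $|\av h|=|\av e|\le C\sqrt\e$. So Lemma~\ref{l:lip} applies. We repeatedly use $b\sqrt\cE\le\e^{-1}b\,\cE+\e b$.

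By \eqref{e:Rlip} and $\|h^a-\widetilde{h^a}\|_0\le C\e(b+\e)$,
\[
 \|\Rem_2\|_{-1}\le C(\|e\|_1+b+\e).
\]
Since $\|P\Rem_2\|_{H^s}\le C\|\Rem_2\|_{-1}$, \eqref{e:ED} gives the required bound for this term.

For $\Rem_1$, write
\[
 \Gamma(h)-\ell\,\n B\ell=\frac{e+\e h_1-\av{\widetilde e}(1+\ell)}{1+\av{\widetilde e}}\,\n B\widetilde h+\ell\,\n B(\widetilde h-\ell).
\]
We have $\|\widetilde h-\ell\|_0\le C(\|e\|_0+\e)$. Hence, by \eqref{e:B},
\[
 \|\Gamma(h)-\ell\,\n B\ell\|_0\le C(b_0+\sqrt\e)(\|e\|_*+\e)+Cb(\|e\|_0+\e).
\]
Using \eqref{e:ED} and \eqref{e:b}, we deduce
\begin{align*}
 \e\|\Rem_1\|_{-1}^2&\le C\Bigl(\frac{b_0^2}\e+1\Bigr)\|e\|_*^2+\frac{Cb^2}\e\cE+C\e b^2+C\e^2\\
 &\le\Bigl(\frac\eta\e+C\Bigr)\cD+C_\eta\Bigl(1+\frac{b^2}\e\Bigr)\cE+C\e b^2+C\e^2.
\end{align*}

Finally, $\av{\ell\,\n B\ell}=0$ by \eqref{e:B}, so $P\Rem_1=\frac\kappa\e(0,\av{\Gamma(h)})$. By \eqref{e:ED},
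\[
 \|h-\widetilde h\|_0\le C(\sqrt\cD+\e b+\e^2).
\]
Estimate \eqref{e:Gmom} therefore gives
\[
 \|P\Rem_1\|_{H^s}\sqrt\cE\le\frac C\e(b_0+\sqrt\e)\sqrt{\cD\cE}+C(b+\e)\sqrt\cE
 \le\frac\eta\e\cD+C_\eta\Bigl(1+\frac\beta\e\Bigr)\cE+C\e b+C\e^2.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

Let $\Delta=\|h_\e^0-h^0\|_0\le c_0\sqrt\e$. Then $\cE(e(0))\le C(\Delta^2+\e^2)$, which is less than $\e$ for small $c_0$ and $\e$. Lemma~\ref{l:local} below provides a local nonnegative strong solution. Let $[0,T_*)\subset[0,T]$ be the maximal interval on which it exists and satisfies $\cE(e)<\e$.

Insert Lemma~\ref{l:rem} into \eqref{e:energy}, and choose first $\eta$ and then $\e$ small. This yields
\[
 \frac{\mathrm d}{\mathrm dt}\cE+\frac c\e\cD\le C\Bigl(1+\frac\beta\e\Bigr)\cE+C\e\beta+C\e^2.
\]
By \eqref{e:b} and Gr\"onwall's lemma,
\begin{equation}\label{e:final}
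 \sup_{t<T_*}\cE+\frac1\e\int_0^{T_*}\cD\dd t\le C_T(\Delta^2+\e^2),
\end{equation}
with $C_T$ independent of $c_0$ and $\e$. We decrease $c_0$ and $\e_0$ so that the right side is at most $\e/2$.

By \eqref{e:final} and Lemma~\ref{l:lip}, the right side of \eqref{e:h} belongs to $L^2(0,T_*;H^s(\Omega;\sH^{-1}))$. So $h$ extends continuously to $T_*$. If $T_*<T$, Lemma~\ref{l:local} continues it further, contradicting maximality. Hence $T_*=T$, and \eqref{e:main} follows from \eqref{e:final}. Uniqueness follows from the local uniqueness in Lemma~\ref{l:local}.

The macroscopic estimate follows from
\[
 \rho_\e=\rho(1+\av e),\qquad \rho_\e u_\e=\rho_\e u+\rho\av{we}.
\]
If $f_\e^0=f^0$, then $\int_\Omega\rho\av{h_\e}\dd x=0$ by conservation of mass. Since $(1+h)\log(1+h)\le h+h^2$, the relative entropy in Theorem~\ref{t:intro} is at most $C\|h_\e\|_0^2$. That theorem thus follows from \eqref{e:main} and Proposition~\ref{p:layer}. \qed

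\section{Local solutions and the initial layer}\label{s:exist}

\subsection{Local solutions}

\begin{lemma}\label{l:local}
Fix $L>0$ and let $\e$ be small depending on $L$. Suppose that $\|h(t_0)\|_0\le L$, $\av{h(t_0)}\ge-\frac14$ and $1+h(t_0)\ge0$. Then \eqref{e:h} has a unique strong solution on some interval $[t_0,t_0+t_1]$, and $1+h\ge0$ there.
\end{lemma}

\begin{proof}
Truncating the Fourier series in $x$ reduces \eqref{e:linear} to a finite system of variational parabolic equations in $w$. Estimate \eqref{e:energy} is uniform in the truncation. It therefore yields a unique solution of \eqref{e:linear} in the class of Lemma~\ref{l:energy}. On an interval of length $t_1\le\e$, this solution satisfies
\[
 \mathsf N(h)^2:=\sup_t\|h\|_0^2+\frac1\e\int\|h\|_1^2\dd t\le C\|h(t_0)\|_0^2+C\e\int\|\cG\|_{-1}^2\dd t.
\]
Consider the $\mathsf N$-ball of small fixed radius around the solution with $\cG=0$. For small $t_1$, its elements satisfy $\av h\ge-\frac12$. Let $\cG(h)$ be the right side of \eqref{e:h}. By \eqref{e:Rlip}, \eqref{e:Glip} and \eqref{e:weights},
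\[
 \e\int\|\cG(h)-\cG(h')\|_{-1}^2\dd t\le C_L\bigl(\e^2+\eta+C_\eta t_1/\e\bigr)\mathsf N(h-h')^2
\]
for $h$ in the ball and $h'$ in the ball or equal to zero. Also $\e\int\|\cG(0)\|_{-1}^2\dd t\le C\e^2$. For small $\e$, $\eta$ and $t_1$, the iteration is a contraction of the ball. Every strong solution with the same datum lies in this ball on a short interval, which gives uniqueness.

For positivity, test \eqref{e:g} with $g_-=\min(g,0)$. We have
\[
 |E[g]-\n V|\le C\varpi^{p-2}+C\e\varpi^{p-1},\qquad |F[g]|\le C\varpi^{p-1}.
\]
By \eqref{e:weights}, all other terms are controlled by the diffusion term and a multiple of $\int_\Omega|g_-|_0^2\dd x$. Gr\"onwall's lemma gives $g_-=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:layer}}
Fix $x$. The argument of Lemma~\ref{l:local}, without the spatial variable, gives a unique local solution $\ell\in C_\tau\sH^0\cap L^2_\tau\sH^1$ of \eqref{e:layer}, with $g=1+\ell\ge0$. By \eqref{e:B}, $P\ell=0$.

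\smallskip
\emph{Step 1: global bounds.} Put $J=\n\ell-g\n B\ell$, so that $\p_\tau\ell=-\kappa\n^*J$. Note that
\[
 \cF(Mg)-\cF(M)=\av{g\log g}-\tfrac12(B\ell,\ell).
\]
Testing with $\log(g+\eta)-B\ell$ produces the term
\[
 -\kappa\Bigl\langle\frac{J\cdot(J-\eta\n B\ell)}{g+\eta}\Bigr\rangle\le-\frac{\kappa\av{|J|}^2}{2(1+\eta)}+\frac{\kappa\eta}2|\n B\ell|_0^2.
\]
Letting $\eta\to0$, we obtain
\begin{equation}\label{e:free}
 \cF(Mg(\tau))+\frac\kappa2\int_0^\tau\av{|J|}^2\dd\tau'\le\cF(Mg(0)).
\end{equation}
This bounds $\av{\varpi^pg}$ uniformly in time. Hence $|\n B\ell|\le C\varpi^{p-2}$ by \eqref{e:B}. Testing with $\ell$ gives
\[
 \frac{\mathrm d}{\mathrm d\tau}|\ell|_0^2+\kappa|\n\ell|_0^2\le C|\varpi^{p-2}g|_0^2\le\frac\kappa2|\n\ell|_0^2+C.
\]
The last step is Ehrling's lemma, applied with the compact embedding of $\sH^1$ in $L^2(\varpi^{2p-4}M)$ and $\av g=1$. So the solution is global, and $\int_n^{n+1}|\ell|_1^2\dd\tau\le C$ for all $n$.

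\smallskip
\emph{Step 2: exponential decay.} By Step 1 there are $\tau_n\to\infty$ such that $|\ell(\tau_n)|_1\le C$ and $\av{|J(\tau_n)|}\to0$. A subsequence converges in $\sH^0$, and its limit has $J=0$. The corresponding density $Mg$ is then a centered solution of \eqref{e:M}. By Lemma~\ref{l:M}, the limit of $\ell(\tau_n)$ is zero. Testing \eqref{e:layer} with $\cA\ell$ and using Lemma~\ref{l:gap},
\[
 \frac{\mathrm d}{\mathrm d\tau}(\cA\ell,\ell)+c|\ell|_1^2\le C|\ell|_0|\ell|_1^2.
\]
Once $|\ell|_0$ is small, the solution decays exponentially. For every sufficiently small $\lambda>0$, independent of the datum, it therefore belongs to
\[
 \mathsf X=\bigl\{\ell:\ P\ell=0,\ e^{\lambda\tau}\ell\in L^2(\R_+;\sH^1),\ e^{\lambda\tau}\p_\tau\ell\in L^2(\R_+;\sH^{-1})\bigr\}\subset e^{-\lambda\tau}C_b(\R_+;\sH^0).
\]

\smallskip
\emph{Step 3: regularity in $x$.} The map
\[
 \ell\mapsto\bigl(\p_\tau\ell+\kappa\cN\cA\ell-\kappa\n^*(\ell\,\n B\ell),\ \ell(0)\bigr)
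\]
is a continuous quadratic polynomial from $\mathsf X$ to $e^{-\lambda\tau}L^2(\R_+;\sH^{-1}\cap\ker P)\times(\sH^0\cap\ker P)$. Its linearization at a solution is the parabolic problem
\[
 \p_\tau\psi+\kappa\cN\cA\psi=\kappa\n^*(\psi\,\n B\ell+\ell\,\n B\psi)+\cG,
\]
with $\psi(0)$ given. Testing with $\cA\psi$ and using \eqref{e:weights} and \eqref{e:B},
\[
 \frac{\mathrm d}{\mathrm d\tau}(\cA\psi,\psi)+c|\psi|_1^2\le C|\ell|_1^2|\psi|_0^2+C|\cG|_{-1}^2,
\]
with $c$ independent of $\ell$. Since $|\ell|_1^2$ is integrable on $\R_+$, Gr\"onwall's lemma shows that the linearization is an isomorphism when $\lambda$ is small compared with $c$. By the inverse function theorem and uniqueness, $\ell\in\mathsf X$ depends smoothly on its datum near each $h^0(x)$. Hypothesis (H3) now gives $\ell\in C^{s+1}(\Omega;\mathsf X)$, which implies the proposition. \qed

\end{document}
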